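# Active Brownian particles with velocity-alignment and active fluctuations beyond moment closure: exact thresholds and a proof of bistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study globally coupled active Brownian particles in the plane, with velocity-alignment of strength $\mu$, passive noise, and active speed and angular noise. A moment closure predicts that angular noise of intensity $D_\varphi$ makes this system bistable. In general the model lacks detailed balance, and the error of the closure is uncontrolled.

We replace the closure by an exact identity. It shows that the disordered state has a single stability threshold, and that no ordered stationary state exists for $D_\varphi\ge1/3$ at any coupling. For purely angular noise the threshold is $D_\varphi=(\mu-1+\sqrt{1+3\mu^2})/[2(1+\mu)^2]$. Order survives above the predicted limit $1/4$, and the tricritical point lies at $\mu\approx1.88$ instead of $\mu=1$.

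For strong alignment we prove that the mean speed follows a scalar differential equation uniformly in time. This establishes bistability for all $0<D_\varphi<1/4$ and identifies the two basins. In a system of $N$ particles, both phases persist for times exponentially large in $N$.

## 1. Introduction

Bird flocks, fish schools and bacterial colonies move coherently although no individual directs the others. The standard physical picture comes from the Vicsek model [1] and its continuum counterpart [2], in which particles of fixed speed align in the presence of noise. Real agents also slow down and speed up. Active Brownian particles (ABP) account for this by treating the whole velocity vector as a stochastic variable [3, 4]. One must then distinguish passive fluctuations, which are isotropic, from active fluctuations, which act separately along and across the heading [5].

Großmann, Schimansky-Geier and Romanczuk [6] asked how these noise types affect the onset of collective motion. Extending a theory for passive noise [7], they closed the moment hierarchy by averaging numerators and denominators separately. Their central prediction is a bistable regime, caused by angular noise, for alignment strengths $\mu>1$. For purely angular noise it occupies the interval $\mu/(1+\mu)^2<D_\varphi<1/4$. Their simulations show the bistability, together with deviations that they attribute to the closure.

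Rigorous results have since been obtained for related models. For passive noise and a quartic self-propulsion potential, the phase transition was proved by Barbaro et al. [8] and analysed in detail in [9, 10]. Alecio [11] counts the stationary states of one-dimensional mean-field models, including multiplicative noise. Hu and Liu [12] give criteria for continuous and discontinuous transitions of gradient systems in any dimension. All these works rely on an explicit stationary distribution. Such a Gibbs form is lost when speed and angular noise differ, and we know of no closure-free treatment of this case.

Here we provide one. There are three results.

- **Result I** (section 4.1) gives the exact stability criterion of the disordered state and a bound on the angular noise compatible with order. It holds at every coupling.
- **Result II** (section 4.2) gives the threshold and the tricritical point for purely angular noise. Both differ from the closure values.
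- **Result III** (section 5) proves bistability at strong alignment, for the nonlinear mean-field dynamics and for the $N$-particle Langevin equations.

## 2. Active Brownian particles with velocity-alignment

### 2.1. Microscopic description

We use the natural units of [6] and global coupling, so that positions play no role. The velocities obey the Stratonovich equations

$$
\dot{\mathbf v}_i=\mathbf e_i-\mathbf v_i+\mu(\mathbf u-\mathbf v_i)+\sqrt{2D_E}\,\boldsymbol\xi_i+\sqrt{2D_v}\,\xi_{i,v}\,\mathbf e_i+\sqrt{2D_\varphi}\,\xi_{i,\varphi}\,\mathbf e_i^\perp .\tag{2.1}
$$

Here $\mathbf e_i=\mathbf v_i/|\mathbf v_i|$ is the heading, $\mathbf u=N^{-1}\sum_j\mathbf v_j$ is the mean velocity, and the $\xi$ are independent standard white noises.

We assume that either $D_E>0$, with arbitrary $D_v,D_\varphi\ge0$, or $D_E=D_v=0<D_\varphi$. We call the second case *purely angular noise*. The remaining cases, which have $D_E=0<D_v$ or no noise at all, are not considered.

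### 2.2. Mean-field description

We write $\mathbf v=r\mathbf e=r(\cos\theta,\sin\theta)$ and

$$
a=1+\mu,\qquad A=D_E+D_v,\qquad B=D_E+D_\varphi .
$$

Thus $B>0$, and $A=0$ exactly for purely angular noise. The Fokker–Planck equation of [6] is equivalent to

$$
\frac{d}{dt}\langle\phi\rangle=\langle\mathcal L_{\mathbf h}\phi\rangle,\qquad \mathbf h=\mu\mathbf u,\qquad \mathbf u=\langle\mathbf v\rangle,\tag{2.2}
$$

for test functions $\phi$, where

$$
\mathcal L_{\mathbf h}=\mathcal R+\frac{B}{r^2}\partial_\theta^2+\mathbf h\cdot\nabla_{\mathbf v},\qquad 
\mathcal R=A\partial_r^2+\Big(1-ar+\frac{D_E}{r}\Big)\partial_r .\tag{2.3}
$$

For $\mathbf h\ne0$, detailed balance holds only if $A=B$.

We consider solutions for which $Q=\langle r^2\rangle$ is locally bounded and $\langle1/r\rangle$ is locally integrable in time. The second condition excludes particles that stick at $\mathbf v=0$. Appendix A shows that such solutions exist and justifies the test functions used below.

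The choice $\phi=r^2/2$ gives

$$
\tfrac12\dot Q=\langle r\rangle-Q+A+D_E+\mathbf h\cdot\langle\mathbf v\rangle-\mu Q .\tag{2.4}
$$

For $\mathbf h=\mu\mathbf u$ the last two terms equal $-\mu T$, where $T=\langle|\mathbf v-\mathbf u|^2\rangle$ is the kinetic temperature. Hence $Q$ stays bounded uniformly in $\mu$ and $t$, and stationary states satisfy $T\le C/\mu$. Throughout, $C$ and $c$ denote positive constants independent of $\mu$ and $N$.

A stationary state is *ordered* if $\mathbf u\neq0$. The *disordered* state is isotropic. Its speed has the density

$$
\varrho(r)\propto r^{D_E/A}\exp\big[(r-ar^2/2)/A\big]
$$

if $A>0$, and equals $1/a$ if $A=0$. Averages in this state are written $\langle\cdot\rangle_0$.

## 3. Kinetic theory without closure

Moment theories [6, 7] use polynomials as test functions and must then approximate terms such as $\langle\mathbf v/r^2\rangle$. We use test functions for which these terms do not arise.

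For any radial function $f$,

$$
\mathcal L_{\mathbf h}(f\mathbf e)=-(\mathcal Kf)\,\mathbf e+\mathsf M_f\mathbf h,\qquad 
\mathcal K=\frac B{r^2}-\mathcal R,\qquad 
\mathsf M_f=f'\,\mathbf e\mathbf e^T+\frac fr\,\mathbf e^\perp\mathbf e^{\perp T}.\tag{3.1}
$$

The equation $\mathcal Kf=k$ can be written $(B-r^2\mathcal R)f=r^2k$. It is therefore solved by the resolvent of the one-dimensional process $\tilde r_s$ with generator $r^2\mathcal R$:

$$
f(r)=(\mathcal K^{-1}k)(r)=\int_0^\infty e^{-Bs}\,\mathbb E_r\big[\tilde r_s^2\,k(\tilde r_s)\big]\,ds .\tag{3.2}
$$

In the variable $\log r$ this process has additive noise and does not explode. Two paths driven by the same noise therefore keep their order. Consequently, if $r^2k$ is nondecreasing and vanishes at $r=0$, then $f\ge0$ and $f'\ge0$. For all $k$ used below, $f'$ and $f/r$ are bounded (Appendix A).

Given any stationary distribution in a constant field $\mathbf h=(h,0)$, we define the linear functional

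$$
[k]=\Big\langle f'\cos^2\theta+\frac fr\sin^2\theta\Big\rangle,\qquad f=\mathcal K^{-1}k .\tag{3.3}
$$

By the preceding remark,

$$
[k]\ge0\quad\text{if $r^2k$ is nondecreasing and vanishes at }r=0.\tag{3.4}
$$

The inequality is strict if in addition $k>0$. Indeed, no stationary distribution is confined to the axis $\sin\theta=0$, as test functions $\zeta(r)^2\sin^2\theta$ show.

Averaging (3.1) with $k=r$ gives the mean velocity in a field of any strength:

$$
m:=\langle v_x\rangle=h\,[r].\tag{3.5}
$$

Every ordered state thus satisfies $\mu[r]=1$. Moreover, $\mathcal Kr=ar-1+D_\varphi/r$ and $[\mathcal Kr]=1$. For $D_\varphi>0$ this reads

$$
a[r]-[1]+D_\varphi[1/r]=1 .\tag{3.6}
$$

To find ordered states we use an intermediate value argument (Appendix A): if $\mu m-h$ has opposite signs at two positive fields, there is an ordered state between them. For large $h$ the sign is negative, because (2.4) gives $m\le\sqrt Q\le(1+h)/a+C$.

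Finally, we linearise about the disordered state. As for coupled oscillators [13] and general McKean–Vlasov equations [14], the problem reduces to a Volterra equation. Let $f_t=e^{-t\mathcal K}r$. Duhamel's formula and (3.1) give

$$
\delta\mathbf u(t)=\int f_t\,\mathbf e\;\delta p(0,d\mathbf v)+\mu\int_0^t\Gamma(t-s)\,\delta\mathbf u(s)\,ds,\qquad 
\Gamma(t)=\tfrac12\Big\langle f_t'+\frac{f_t}r\Big\rangle_0 ,\tag{3.7}
$$

where $\delta p(0,\cdot)$ is the initial perturbation. By the Feynman–Kac formula,

$$
f_t(r)=\mathbb E_r\Big[r_t\exp\Big(-B\int_0^tr_s^{-2}ds\Big)\Big],
$$

where $r_t$ is generated by $\mathcal R$. Both factors increase with the starting point, so $\Gamma\ge0$. Also $f_t\le C(1+r)$ and $f_t\to0$ pointwise, so the first term in (3.7) tends to zero. The integral of the kernel is the susceptibility

$$
\chi=\int_0^\infty\Gamma\,dt=\tfrac12\Big\langle f'+\frac fr\Big\rangle_0,\qquad f=\mathcal K^{-1}r ,\tag{3.8}
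$$

which is the value of $[r]$ in the disordered state.

## 4. Spatially homogeneous, steady-state solutions

### 4.1. Arbitrary noise intensities

Since $\Gamma\ge0$, the dispersion relation $\mu\int_0^\infty e^{-\lambda t}\Gamma\,dt=1$ has no root with $\operatorname{Re}\lambda\ge0$ if $\mu\chi<1$. In that case $\delta\mathbf u\to0$. If $\mu\chi>1$, it has a positive real root. An ordered state then exists as well, because $m/h\to\chi$ as $h\to0$.

Neither $\tilde r_s$ nor $\langle\cdot\rangle_0$ depends on $D_\varphi$. The function $\mathbb E_r[\tilde r_s^3]$ is positive and increasing in $r$. By (3.2) and (3.8), $\chi$ is thus the Laplace transform in $B$ of a positive function. It decreases strictly and continuously with $D_\varphi$.

Equation (3.6) can be rewritten as

$$
1-\mu[r]=\big[\,r-1+D_\varphi/r\,\big].
$$

The function $r^3-r^2+D_\varphi r$ is strictly increasing for $D_\varphi\ge1/3$. By (3.4) the right-hand side is then positive, for every field including $h=0$. We have proved the following.

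**Result I.** *The disordered state is linearly stable if $\mu\chi<1$. If $\mu\chi>1$, it has a real unstable mode and an ordered stationary state exists. There is a single threshold $D_*(\mu,D_E,D_v)\in[0,1/3)$, with stability for $D_\varphi>D_*$ and instability for $D_\varphi<D_*$. For $D_\varphi\ge1/3$ the disordered state is the only stationary state, whatever the values of $\mu$, $D_E$ and $D_v$.*

### 4.2. Purely angular noise

For $A=0$, put $\kappa=aD_\varphi$. In Appendix B we expand (3.5) and obtain, for every stationary distribution,

$$
\frac{am}h=\chi_1+\chi_3h^2+O(h^3),\qquad \chi_1=a\chi=\frac1{2\kappa}+\frac3{2(1+\kappa)},\tag{4.1}
$$

$$
\chi_3=\frac{P(\kappa)}{16\kappa^3(1+\kappa)^2(2+\kappa)(3+\kappa)(1+2\kappa)(1+4\kappa)},\tag{4.2}
$$

$$
P(\kappa)=896\kappa^7+1984\kappa^6+1316\kappa^5-450\kappa^4-836\kappa^3-373\kappa^2-77\kappa-6 .
$$

Self-consistency means $am/h=1+1/\mu$. The threshold condition $\chi_1=1+1/\mu$ is quadratic in $\kappa$ and gives

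$$
D_*(\mu)=\frac{\mu-1+\sqrt{1+3\mu^2}}{2(1+\mu)^2}.\tag{4.3}
$$

Along the threshold, $\mu=2\kappa(1+\kappa)/(1+2\kappa-2\kappa^2)$ increases with $\kappa$. By Descartes' rule of signs, $P$ has exactly one positive root, and $P(0.744)<0<P(0.745)$. This root defines the tricritical point

$$
\mu_t\approx1.88,\qquad D_*(\mu_t)\approx0.258 .\tag{4.4}
$$

Near the threshold, weakly ordered states satisfy $\chi_3h^2(1+O(h))=1+1/\mu-\chi_1$.

For $\mu<\mu_t$ we have $\chi_3<0$, so these states exist only for $D_\varphi<D_*$. For $\mu>\mu_t$ and $D_\varphi$ slightly above $D_*$, the function $\mu m-h$ is negative for very small $h$, positive at a fixed small $h$, and negative for large $h$. There are then at least two ordered states.

Finally, $D_*(\mu)>1/4$ is equivalent to $(\mu^2-1)(\mu^2-5)<0$.

**Result II.** *For purely angular noise the threshold is (4.3). The bifurcation is supercritical for $\mu<\mu_t$ and subcritical for $\mu>\mu_t$. In the latter case, at least two ordered states coexist with the linearly stable disordered state just above the threshold. For $1<\mu<\sqrt5$, ordered states exist at values $D_\varphi>1/4$.*

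We can also give an explicit coexistence window. The test functions $v_x$, $r$ and $\log r$ yield

$$
am=h+\langle\cos\theta\rangle-D_\varphi\Big\langle\frac{\cos\theta}r\Big\rangle,\qquad 
h\langle\cos\theta\rangle=a\langle r\rangle-1,\qquad 
h\Big\langle\frac{\cos\theta}r\Big\rangle=a-\Big\langle\frac1r\Big\rangle .
$$

Using $m\le\langle r\rangle\le(1+h)/a$ and $\langle1/r\rangle\ge1/\langle r\rangle$, we obtain for $h>1$

$$
am\ge h+1-\frac{D_\varphi ah}{h^2-1}.
$$

Evaluating this at $h=\mu/2$, with $\mu>2$, shows that the same coexistence holds whenever

$$
D_*(\mu)<D_\varphi<\frac{\mu^2-4}{4\mu(1+\mu)} .\tag{4.5}
$$

For the value $\mu=10$ used in [6], this includes $0.109\le D_\varphi\le0.218$.

## 5. Bistability at strong alignment

In theories of noise-induced transitions, strong coupling is known to reduce the dynamics to an equation for the mean that contains the Stratonovich drift [15–17]. Rigorous slow–fast reductions exist for smooth drifts and additive noise [18]. In our model the Stratonovich drift is $-D_\varphi\mathbf e/r$, which suggests

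$$
\dot q=1-q-\frac{D_\varphi}q\tag{5.1}
$$

for the mean speed. With $G(q)=q-q^2-D_\varphi$, the fixed points are the zeros of $G$,

$$
u_\pm=\tfrac12\big(1\pm\sqrt{1-4D_\varphi}\big).
$$

They agree with the limit $\mu\to\infty$ of the closure [6].

The difficulty is the singularity at $\mathbf v=0$. A fraction of order $1/\mu$ of particles at rest would be compatible with $T\le C/\mu$, yet it would change (5.1) at leading order. We have to exclude this for all times.

We fix the noise intensities, with $D_\varphi\ne1/4$, and a constant $Q_0$. Initial data are assumed to satisfy $Q\le Q_0$ and, for purely angular noise, $\langle\log r\rangle\ge-Q_0$. They need not be close to a stationary state.

**Result III.**

*(a) Fix an initial distribution, with $|\mathbf u(0)|\neq u_-$ if $D_\varphi<1/4$. Let $q(t)$ solve (5.1) with $q(0)=|\mathbf u(0)|$, continued by zero once it reaches zero. Then every mean-field solution satisfies*

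$$
\sup_{t\ge0}\big|\,|\mathbf u(t)|-q(t)\,\big|\to0\qquad(\mu\to\infty).\tag{5.2}
$$

*(b) Let $D_\varphi>0$ and let $\mu$ be sufficiently large. The disordered state is linearly stable. For $D_\varphi>1/4$ it is the only stationary state. For $D_\varphi<1/4$ there are ordered stationary states with $|\mathbf u|=u_++O(\mu^{-1/2})$ and with $|\mathbf u|=u_-+O(\mu^{-1/2})$, and every ordered state is of one of these two types.*

*(c) Let $0<D_\varphi<1/4$, $0<2\delta<\min(u_-,u_+-u_-)$ and $u_*\in\{0,u_+\}$. For all sufficiently large $\mu$ and $N$, start the particle system (2.1) with $|\mathbf u|$ within $\delta$ of $u_*$. With probability at least $1-e^{-cN}$, $|\mathbf u|$ stays within $2\delta$ of $u_*$ up to time $e^{cN}$. The constant $c$ does not depend on $\mu$.*

### 5.1. A slow variable

The idea is clearest for purely angular noise. There the singular terms in the equations for $|\mathbf u|^2/2$ and $\langle\log r\rangle$ cancel:

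$$
\frac d{dt}\Big(\frac{|\mathbf u|^2}2+\frac{D_\varphi}\mu\langle\log r\rangle\Big)=\mathbf u\cdot\langle\mathbf e\rangle-|\mathbf u|^2-D_\varphi+\frac{D_\varphi}\mu\Big\langle\frac1r-1\Big\rangle .\tag{5.3}
$$

In general we modify $\mathbf v$ near the origin as well. Put $\varepsilon=\mu^{-1/2}$ and fix $0<q_0<q_1$. For each sign $\pm$, Appendix C constructs a vector field $\mathbf b=\beta(r)\mathbf e$ and a function $\alpha(r)$ such that

$$
|\mathbf b-\mathbf v|\le C\varepsilon\sqrt r,\qquad |\alpha|/\mu\le C\varepsilon\sqrt{1+r},\qquad \|\mathsf M_\beta\|+|\alpha'|/\mu\le C .\tag{5.4}
$$

For $q_0\le|\mathbf w|\le q_1$, they also satisfy $\beta'(|\mathbf w|)=1+O(\varepsilon)$ and the following inequality, for all $\mathbf v\neq0$ and all $\mathbf U=\mathbf w+O(\varepsilon)$:

$$
\pm\Big\{\mathcal L_{\mu\mathbf w}\Big(\mathbf U\cdot\mathbf b+\frac\alpha\mu\Big)-\mu\,\mathbf U\cdot\mathsf M_\beta(\mathbf w)(\mathbf w-\mathbf v)-G(|\mathbf w|)\Big\}\ge-C\varepsilon\big(1+\mu|\mathbf v-\mathbf w|^2\big).\tag{5.5}
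$$

There is one exception. For $A=0$ and the sign $+$, we take $\mathbf b=\mathbf v$, $\alpha=D_\varphi\log r$ and $\mathbf U=\mathbf w$, as in (5.3). The bounds on $\alpha$ in (5.4) then fail, but (5.5) holds with the extra term $+D_\varphi/(\mu r)$ on its right-hand side.

### 5.2. Mean-field dynamics

Choose $q_1$ so that $Q\le q_1^2$ at all times, which is possible by (2.4). Define

$$
\mathbf U=\langle\mathbf b\rangle,\qquad \Lambda_\pm=\tfrac12|\mathbf U|^2+\langle\alpha\rangle/\mu .
$$

Then $\dot\Lambda_\pm=\langle\mathcal L_{\mu\mathbf u}(\mathbf U\cdot\mathbf b+\alpha/\mu)\rangle$. We average (5.5) with $\mathbf w=\mathbf u$. The term linear in $\mathbf u-\mathbf v$ drops out, so that

$$
\pm\big(\dot\Lambda_\pm-G(|\mathbf u|)\big)\ge-C_1\varepsilon(1+\mu T)\qquad\text{while }|\mathbf u|\ge q_0 .
$$

By (2.4), $\dot Q/2\le C-\mu T$. The temperature is therefore eliminated by passing to $Z_\pm=\Lambda_\pm\mp C_1\varepsilon Q/2$:

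$$
\pm\big(\dot Z_\pm-G(|\mathbf u|)\big)\ge-C\varepsilon\qquad\text{while }|\mathbf u|\ge q_0 .
$$

By (5.4), $Z_\pm=|\mathbf u|^2/2+O(\varepsilon)$. Setting $g(z)=G(\sqrt{2z})$, we arrive at closed inequalities for large $\mu$:

$$
\pm\big(\dot Z_\pm-g(Z_\pm)\big)\ge-C\varepsilon\quad\text{whenever }Z_\pm\ge q_0^2,\tag{5.6}
$$

$$
Z_+-C\varepsilon\le\tfrac12|\mathbf u|^2\le Z_-+C\varepsilon,\qquad Z_\pm(0)=\tfrac12|\mathbf u(0)|^2+O(\varepsilon).\tag{5.7}
$$

These also hold in the exceptional case. There (5.7) follows from $\langle\log r\rangle\le C$ and the assumption on the initial data. Replacing $G(|\mathbf u|)$ by $g(Z_+)$ costs at most $C\varepsilon+L(D_\varphi/\mu)\langle(-\log r)_+\rangle$, where $L$ is a Lipschitz constant of $g$. The extra term in (5.5) absorbs this cost, since $L(-\log r)_+\le1/r+C$.

Equation (5.1) is equivalent to $\dot z=g(z)$ for $z=q^2/2$. By (5.6), $Z_+$ is a supersolution of $\dot z=g(z)-C\varepsilon$ and $Z_-$ is a subsolution of $\dot z=g(z)+C\varepsilon$. There are two cases.

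If $D_\varphi<1/4$ and $q(0)>u_-$, take $q_0$ small. The solution $z(t)$ tends to the fixed point $u_+^2/2$, at which $g'<0$. The solutions of both perturbed equations therefore stay within $O(\varepsilon)$ of $z(t)$ for all times. By (5.7), so does $|\mathbf u|^2/2$.

Otherwise $g$ is negative on $[0,z(0)]$. The same comparison applies during the finite time in which $z$ falls to the level $2q_0^2$. Afterwards $Z_-$ cannot exceed $3q_0^2$, because its derivative is negative at that level. Since $q_0$ is arbitrary, (5.2) follows. This proves (a).

### 5.3. Stationary states

We first exclude weakly ordered states. Let $D_\varphi>0$ and consider a stationary state with $\mu[r]\ge1$. For

$$
k=\frac{D_\varphi}{2r}-1+\frac{2r}{3D_\varphi}
$$

we have $(r^2k)'=(D_\varphi-2r)^2/(2D_\varphi)\ge0$. Hence (3.4) and (3.6) give

$$
\Big(a-\frac2{3D_\varphi}\Big)[r]+\frac{D_\varphi}2[1/r]\le1 .
$$

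For large $\mu$ this implies $[1/r]\le4/(3D_\varphi^2\mu)$.

To bound $[1/r]$ from below, let $s=\sqrt a\,r$ and $\psi=a^{-1/2}\arctan s$. Then

$$
r^2\mathcal K\psi=\frac1{\sqrt a}\Big(B\arctan s+\frac{2As^3}{(1+s^2)^2}+\frac{s^3-D_Es}{1+s^2}\Big)-\frac{r^2}{1+ar^2}.
$$

The $r$-derivative of this expression is bounded above by a constant $C$ independent of $\mu$. Applying (3.4) to $C/r-\mathcal K\psi$, and using $\psi/r\ge\psi'$, we obtain

$$
C\,[1/r]\ge[\mathcal K\psi]\ge\Big\langle\frac1{1+ar^2}\Big\rangle\ge\frac1{1+aQ}.
$$

The two bounds force $Q\ge c$. Since $T\le C/\mu$, it follows that $|\mathbf u|^2\ge c/2$. Thus the disordered state has $\mu\chi<1$, and all ordered states have $|\mathbf u|\ge q_0$ for a fixed $q_0>0$.

Next, take any stationary distribution in the field $\mu\mathbf w$, with $q_0\le|\mathbf w|\le q_1$, and put

$$
\Phi=\mu\,\mathbf w\cdot(\langle\mathbf v\rangle-\mathbf w).
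$$

Equation (2.4) gives $\mu\langle|\mathbf v-\mathbf w|^2\rangle\le C-\Phi$. Averaging (5.5) with $\mathbf U=\mathbf w$ therefore gives

$$
\pm\big\{(1+O(\varepsilon))\Phi-G(|\mathbf w|)\big\}\ge-C\varepsilon .
$$

The two signs together yield $\Phi=G(|\mathbf w|)+O(\varepsilon)$.

Ordered states have $\Phi=0$, so their speeds lie within $O(\varepsilon)$ of a zero of $G$. Conversely, $\Phi$ changes sign near each simple zero, so an ordered state exists there. This proves (b).

### 5.4. Finite particle numbers

Exponentially long lifetimes are familiar from mean-field models with a free energy [19]. Here the variables $Z_\pm$ take the place of the free energy.

Let $\langle\cdot\rangle$ now denote the average over the $N$ particles, and stop the process if $Q$ reaches $q_1^2$. Since (5.5) holds pointwise, Itô's formula gives (5.6) for the drift of $Z_\pm$, with an additional error $O(1/N)$ from the term $|\mathbf U|^2/2$. The bounds (5.7) are unchanged.

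By (5.4), the quadratic variations of $Z_\pm$ and $Q$ grow at a rate at most $C/N$. This remains true in the exceptional case, because angular noise does not act on $\log r$.

Suppose that a continuous semimartingale $X$ starts above $x_2$. Suppose also that in the band $[x_1,x_2]$ it has drift at least $c_0>0$ and quadratic variation rate at most $C/N$. Put

$$
y=\gamma N(x_2-X)_+,\qquad \gamma=c_0/C,\qquad W(y)=e^y-1-y-y^2/2 .
$$

Since $W''\le2W'+1$, the drift of $W(y)$ is at most $C\gamma^2N/2$ until $X$ reaches $x_1$. For large $N$, the probability that $X$ reaches $x_1$ before time $t$ is thus at most

$$
C'Nt\,e^{-\gamma N(x_2-x_1)} .
$$

We apply this estimate to three processes:

- $-Q$, in a band of values $Q$ just below $q_1^2$, with $q_1$ large;
- $-Z_-$, in the band where $\sqrt{2Z_-}-u_*\in[\frac43\delta,\frac53\delta]$;
- if $u_*=u_+$, also $Z_+$, in the band where $u_+-\sqrt{2Z_+}\in[\frac43\delta,\frac53\delta]$.

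By (2.4) and (5.6), with $q_0$ small, the drift in each band has the required sign and is bounded away from zero for large $\mu$ and $N$. Together with (5.7), this proves (c).

## 6. Discussion & Outlook

The bistability predicted in [6] is a property of the microscopic model, and not an artefact of the closure. At strong alignment it occurs for every $0<D_\varphi<1/4$, however large the fixed passive and speed noise are, and the two basins are separated by $|\mathbf u|=u_-$. For $D_\varphi=0$, in contrast, (5.2) shows that every fixed initial distribution with $\mathbf u\ne0$ orders when $\mu$ is large enough. Angular noise is special in a second way: intensities $D_\varphi\ge1/3$ rule out stationary order at every coupling.

At finite coupling the closure needs correction. For purely angular noise the comparison is as follows.

| Quantity | Closure [6] | Exact |
|---|---|---|
| Threshold for $\mu\to0$ | $\mu$ | $\mu/2$ |
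| Threshold for $\mu\to\infty$ | $1/\mu$ | $(1+\sqrt3)/(2\mu)$ |
| Tricritical coupling | $1$ | $\approx1.88$ |
| Supremum of $D_\varphi$ admitting order | $1/4$ | between $26/99\approx0.263$ and $1/3$ |

The value $26/99$ is $D_*(20/13)$. The weak-coupling limit $\mu/2$ is the threshold of identical noisy phase oscillators [13], as expected when the speed is nearly constant.

Several questions remain open. We have shown that the ordered dynamics stays close to $u_+$ forever, but not that it converges to a unique stationary distribution. The coupling required in Result III is not explicit. In the explicit windows of section 4.2 we prove coexistence, but not stability of the ordered states. Local coupling, which produces the stationary and moving clusters seen in [6], is not covered.

## Appendix A. Solutions and the radial equation

**Test functions.** We require (2.2) for smooth functions with compact support in $\mathbf v\ne0$. It extends to functions of at most quadratic growth that are Lipschitz near the origin and satisfy $\mathcal L_{\mathbf h}\phi=O(1/r)$ there. Cutting off $\phi-\phi(0)$ at $r\sim\eta$ causes an error bounded by $C\langle r^{-1}\mathbf 1_{r<2\eta}\rangle$, whose time integral vanishes as $\eta\to0$. The cutoff at infinity is controlled by $Q$. For $A=0$, the function $\log r$ is admitted as the limit of $\log(r+\eta)$.

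**Existence.** For $D_E>0$, the field-free process is the skew product of the radial diffusion with a Brownian motion on the circle [20]. A field or the alignment force is added by Girsanov's theorem. The identity $\mathcal L_{\mathbf h}r=1-ar+D_E/r+\mathbf h\cdot\mathbf e$, applied through the regularisation $\sqrt{r^2+\eta^2}$, bounds the time integral of $\langle1/r\rangle$.

For $A=0$ and constant $\mathbf h$ we use instead

$$
\mathcal L_{\mathbf h}\big(\log r+\mathbf h\cdot\mathbf v/D_\varphi\big)=1/r-a+\mathbf h\cdot(\mathbf e-a\mathbf v+\mathbf h)/D_\varphi .
$$

This identity also shows that the origin is never reached. Equation (5.3), with its Itô correction, does the same for the particle system.

These bounds are uniform in $N$, and the noise in empirical averages is $O(N^{-1/2})$. Subsequential limits $N\to\infty$ therefore solve (2.2).

**Stationary distributions.** For a constant field, time averaging produces stationary distributions, with $Q$ and $\langle1/r\rangle$ bounded locally uniformly in $h$. Those that are even in $\theta$ form a nonempty compact convex set, whose graph over $h$ is closed. The possible values of $\mu m-h$ thus form an interval depending upper semicontinuously on $h$. This gives the intermediate value argument of section 3.

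At $h=0$, the angular harmonic of order $n\ge1$ vanishes, by (3.2) with $B$ replaced by $n^2B$. The radial marginal is then determined by the absence of flux. Hence all stationary distributions tend to the disordered state as $h\to0$, and $[r]\to\chi$.

**Bounds on $f=\mathcal K^{-1}k$.** Let $Y=r^2k$ be smooth, with $Y(0)=0$ and $Y'=O(1+r^2)$. For $D_\varphi=0$ we need only $k=r$. In this paragraph, constants may depend on $\mu$.

Dynkin's formula applied to $(B-r^2\mathcal R)r=ar^3-r^2+D_\varphi r$ gives $|f|\le C(1+r)$. Dominated convergence gives $f(0+)=0$. These two properties determine $f$. For $A>0$, a nonzero homogeneous solution vanishing at the origin is monotone and grows faster than exponentially. For $A=0$, nonzero homogeneous solutions diverge at $r=1/a$.

Near the origin, the maximum principle gives $f=O(r)$. The barrier is $r$ if $D_\varphi>0$, and $r-r^{3/2}$ if $D_\varphi=0$.

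For $A>0$, the equation has bounded coefficients in $\log r$ for $r\le1$, so $rf'=O(r)$ there. For $r\geq 1$, integrating $A(\varrho f')'=\varrho(Bf/r^2-k)$ from infinity bounds $f'$.

For $A=0$, the process $\tilde r_s$ is the flow of $\dot r=r^2(1-ar)$. This flow contracts near $1/a$, so $f$ is smooth there. Elsewhere $f'=(Bf-Y)/[r^2(1-ar)]$ is bounded, because (3.2) gives $Bf-Y=O(r^2)$ at the origin.

## Appendix B. Expansion for purely angular noise

Put $x=ar-1$. The generator divided by $a$ is

$$
(-x+h\cos\theta)\,\partial_x-\frac{h\sin\theta}{1+x}\,\partial_\theta+\frac\kappa{(1+x)^2}\,\partial_\theta^2 .
$$

For $h<1$, every stationary distribution is confined to $|x|\le h$.

The function $F=a^2\mathcal K^{-1}r$ satisfies $\kappa F+x(1+x)^2F'=(1+x)^3$. Its first Taylor coefficients at $x=0$ are

$$
F_0=\frac1\kappa,\quad F_1=\frac3{1+\kappa},\quad F_2=\frac{3(\kappa-1)}{(1+\kappa)(2+\kappa)},\quad F_3=\frac{\kappa^2-12\kappa+8}{(1+\kappa)(2+\kappa)(3+\kappa)} .
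$$

Equation (3.5) becomes

$$
\frac{am}h=\frac12\Big\langle F'+\frac F{1+x}\Big\rangle+\frac12\Big\langle\Big(F'-\frac F{1+x}\Big)\cos2\theta\Big\rangle .\tag{B.1}
$$

The moments $c_{jn}=\langle x^j\cos n\theta\rangle=O(h^j)$ obey

$$
jc_{jn}+\kappa n^2\Big\langle\frac{x^j\cos n\theta}{(1+x)^2}\Big\rangle=jh\langle x^{j-1}\cos\theta\cos n\theta\rangle+nh\Big\langle\frac{x^j\sin\theta\sin n\theta}{1+x}\Big\rangle .
$$

These relations give first $c_{0n}=O(h)$ for $n\ge1$, and then $c_{13},c_{03}=O(h^2)$. Up to errors $O(h^2)$,

$$
c_{11}=\frac h{2(1+\kappa)},\qquad c_{01}=\frac h{2\kappa}+2c_{11}.
$$

Up to errors $O(h^3)$,

$$
c_{10}=hc_{01},\qquad c_{20}=hc_{11},\qquad (2+4\kappa)c_{22}=hc_{11},
$$

$$
(1+4\kappa)c_{12}=h\big(\tfrac12c_{01}+c_{11}\big)+8\kappa c_{22},\qquad 4\kappa c_{02}=h(c_{01}-c_{11})+8\kappa c_{12}-12\kappa c_{22}.
$$

Expanding (B.1) to second order in $x$ gives

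$$
2\chi_1=F_0+F_1,\qquad 2\chi_3=(F_1-F_0)S_1+F_2S_2+F_3S_3 .
$$

With $\Delta=(1+\kappa)(1+2\kappa)$, the coefficients are, to leading order,

$$
S_1=\frac{c_{10}-c_{20}+c_{02}-c_{12}+c_{22}}{h^2}=\frac{1+14\kappa+62\kappa^2+116\kappa^3+64\kappa^4}{8\kappa^2(1+4\kappa)\Delta},
$$

$$
S_2=\frac{2c_{10}+c_{20}+2c_{12}-c_{22}}{h^2}=\frac{6+51\kappa+148\kappa^2+112\kappa^3}{4\kappa(1+4\kappa)\Delta},
$$

$$
S_3=\frac{3(c_{20}+c_{22})}{h^2}=\frac{3(3+4\kappa)}{4\Delta}.
$$

Collecting terms yields (4.1) and (4.2). The errors are locally uniform in $\kappa>0$. As $\kappa\to0$ we recover $\chi_3\sim-1/(16\kappa^3)$, the cubic coefficient of the fixed-speed response $I_1(h/\kappa)/I_0(h/\kappa)$.

## Appendix C. Derivation of inequality (5.5)

Let $\ell=R/\mu$ and $\sigma=r/\ell$, where the constant $R$ is chosen below. Given a profile $\phi(\sigma)$, we set

$$
\beta=\ell\phi(\sigma),\qquad \alpha=\tilde\alpha(\sigma),\qquad 
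\tilde\alpha'=\frac{B\phi}{\sigma^2}-\frac{D_E\phi'}\sigma-A\phi'',\qquad 
\omega=A\tilde\alpha''+\frac{D_E\tilde\alpha'}\sigma ,
$$

with $\tilde\alpha(0)=0$. The matrix $\mathsf M=\mathsf M_\beta(\mathbf v)$ has eigenvalues $\phi'$ and $\phi/\sigma$. From (2.3) and (3.1),

$$
\mathcal L_{\mu\mathbf w}\Big(\mathbf U\cdot\mathbf b+\frac\alpha\mu\Big)=(\mathbf w-\mathbf U)\cdot\mathbf e\,\alpha'+\frac{(1-r)\alpha'}\mu-r\alpha'+\mathbf U\cdot\mathsf M(\mathbf e-\mathbf v)+\mu\Big(\frac\omega{R^2}+\mathbf U\cdot\mathsf M(\mathbf w-\mathbf v)\Big).\tag{C.1}
$$

We construct profiles with the bounds

$$
|\phi-\sigma|\le C\sqrt\sigma,\qquad \|\mathsf M-\mathsf I\|+|\sigma\tilde\alpha'-D_\varphi|\le\frac C{\sqrt{1+\sigma}},
$$

$$
|\tilde\alpha'|\le\frac C{1+\sigma},\qquad |\omega|\le\frac C{(1+\sigma)^2},\qquad |\phi''|\le C\sigma^{-3/2},\tag{C.2}
$$

and with the sign property

$$
\pm\Big\{\frac\omega{R^2}+\mathbf w\cdot(\mathsf M-\mathsf I)\mathbf w\Big\}\ge0\qquad\text{for all }\mathbf v\neq0\text{ and }q_0\le|\mathbf w|\le q_1 .\tag{C.3}
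$$

The bounds (5.4) and $\beta'(|\mathbf w|)=1+O(\varepsilon)$ follow directly from (C.2).

**Construction.** Let $\phi_1$ be smooth and convex, with $\phi_1=0$ for $\sigma\le1$ and $\phi_1=\sigma-2$ for $\sigma\ge3$. It satisfies (C.2) and $\mathsf M_1\le\mathsf I$. If $A=0$, then $\omega=0$, so $\phi_1$ satisfies (C.3) for the sign $-$, with $R=1$.

For $A>0$, factorise

$$
B-D_E\gamma-A\gamma(\gamma-1)=A(\nu-\gamma)(\gamma+\nu_1).
$$

The left-hand side equals $B>0$ at $\gamma=0$ and $D_\varphi\ge0$ at $\gamma=1$. Hence $\nu_1>0$ and $\nu\ge1$. Define

$$
\phi_2(\sigma)=\frac1{A(\nu+\nu_1)}\int_0^\infty\min(t^{\nu_1},t^{-\nu})\,Y(\sigma t)\,\frac{dt}t,\qquad Y(\sigma)=\frac{\sigma^3}{(1+\sigma^2)^{5/4}} .
$$

The kernel is the Green function of the Euler operator that defines $\sigma^2\tilde\alpha'$. Therefore $\tilde\alpha_2'=Y/\sigma^2=\sigma(1+\sigma^2)^{-5/4}$. It follows that

$$
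\omega_2(0)=A+D_E>0,\qquad |\omega_2|\le C(1+\sigma)^{-5/2}.
$$

We have $0<Y'\le C\min(\sigma^2,\sigma^{-1/2})$ and $|Y''|\le C\sigma^{-3/2}$. Differentiating under the integral, and using $\nu\ge1$, gives

$$
0<\phi_2',\ \phi_2/\sigma\le C(1+\sigma)^{-1/2},\qquad |\phi_2''|\le C\sigma^{-3/2}.
$$

Choose $\sigma_0>0$ such that $\omega_2\ge A/2$ for $\sigma\le\sigma_0$. The part $1\le t\le2$ of the integral shows that $\phi_2'$ and $\phi_2/\sigma$ are at least $c\sigma^{-1/2}$ for $\sigma\ge\sigma_0$. For a sufficiently large $R$ we thus have

$$
\frac{\omega_2}{R^2}+\mathbf w\cdot\mathsf M_2\mathbf w\ge\frac c{\sqrt{1+\sigma}}\qquad\text{for all }\sigma>0.
$$

On the other hand,

$$
\Big|\frac{\omega_1}{R^2}+\mathbf w\cdot(\mathsf M_1-\mathsf I)\mathbf w\Big|\le\frac C{1+\sigma}.
$$

Hence $\phi=\phi_1\pm K\phi_2$ satisfies (C.2) and (C.3) for a sufficiently large constant $K$.

**Outer region $r\ge q_0/2$.** Here (C.2) gives

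$$
\mathsf M=\mathsf I+O(\varepsilon),\qquad \|\mathsf M-\mathsf M_\beta(\mathbf w)\|\le C\varepsilon|\mathbf v-\mathbf w|,\qquad r\alpha'=D_\varphi+O(\varepsilon).
$$

The first two terms of (C.1), and the term containing $\omega$, are $O(\varepsilon)$. Furthermore,

$$
\mathbf U\cdot\mathsf M(\mathbf e-\mathbf v)=|\mathbf w|-|\mathbf w|^2+O(\varepsilon+|\mathbf v-\mathbf w|).
$$

Replacing $\mathsf M$ by $\mathsf M_\beta(\mathbf w)$ in the last term of (C.1) costs $O(\varepsilon\mu|\mathbf v-\mathbf w|^2)$. Since $|\mathbf v-\mathbf w|\le\varepsilon(1+\mu|\mathbf v-\mathbf w|^2)$, inequality (5.5) holds for both signs.

**Inner region $r<q_0/2$.** Here $|\mathbf v-\mathbf w|\ge q_0/2$, so (5.5) tolerates errors of order $\varepsilon\mu$. The first term of (C.1) is $O(\varepsilon\mu)$. The next three terms, and $G$, are $O(1)$.

The quantities $r\|\mathsf M-\mathsf I\|$, $\|\mathsf M_\beta(\mathbf w)-\mathsf I\|$ and $|\mathbf U-\mathbf w|$ are all $O(\varepsilon)$. The braces in (5.5) therefore equal

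$$
\mu\Big\{\frac\omega{R^2}+\mathbf w\cdot(\mathsf M-\mathsf I)\mathbf w\Big\}+O(\varepsilon\mu),
$$

and (C.3) gives the claim.

**Exceptional case.** For $A=0$, $\mathbf b=\mathbf v$, $\alpha=D_\varphi\log r$ and $\mathbf U=\mathbf w$, the braces in (5.5) equal

$$
\mathbf w\cdot(\mathbf e-\mathbf v)-|\mathbf w|+|\mathbf w|^2+\frac{D_\varphi}\mu\Big(\frac1r-1\Big)\ \ge\ \frac{D_\varphi}{\mu r}-C|\mathbf v-\mathbf w|-\frac{D_\varphi}\mu .
$$

This is (5.5) with the stated extra term.
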